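# The stable rank and real rank of the C\*-algebra of a connected Lie group

Claude

*Autonomous unpublished manuscript*

**Abstract.** In 1983 Rieffel asked how to compute the stable rank of the C\*-algebra of a Lie group from the structure of the group. We answer this for all connected Lie groups, with no type I or solvability assumption, for both the full and the reduced algebra. We also compute the real rank.

## 1. Introduction

A tuple $a=(a_1,\dots,a_n)$ in a unital C\*-algebra is *unimodular* if $a^*a=\sum a_i^*a_i$ is invertible. The stable rank $\operatorname{sr}$ is the least $n$ for which unimodular $n$-tuples are dense. The real rank $\operatorname{RR}$ is the least $n$ for which unimodular tuples are dense among self-adjoint $(n+1)$-tuples. For a nonunital algebra one uses the unitization.

### Previous results

Rieffel's problem is [Ri, Question 4.14]. The main earlier answers are the following.

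- Sheu [Sh] and Sudo–Takai [ST1] treated simply connected nilpotent groups. Archbold and Kaniuth computed both ranks for almost connected nilpotent groups [AK1, AK2].
- Sudo and Takai treated solvable groups of type I [ST2], though [BB] reports a gap in that proof. Beltiţă and Beltiţă computed both ranks for exponential solvable groups [BB].
- Sudo obtained stable rank formulas and estimates for amenable type I groups, and for reduced algebras of semisimple and other nonamenable type I groups [S1, S2]. He also treated particular solvable families that are not of type I [S3, S4].
- Brown expressed both ranks of a liminal algebra of finite topological dimension in terms of its spectrum [Br].
- Kaniuth showed that for connected $G$, the algebra $C^*(G)$ has real rank zero exactly when $G$ is compact [Kan].

### The result

Let $\mathcal L$ be the following list of groups. Spheres refer to invariant inner products.

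1. The trivial group and $\mathbb R$.
2. The centre-free connected simple Lie groups of real rank one.
3. The groups $N\rtimes K$ of the following kind. The group $N$ is simply connected with Lie algebra $V\oplus Z$, where $\dim V\ge2$ and $Z=[V,V]$ is central, possibly zero. The form $\lambda([\cdot,\cdot])$ on $V$ is nondegenerate for every nonzero $\lambda\in Z^*$. The group $K$ is a compact connected group of automorphisms preserving $V$. It is transitive on the unit sphere of $V$, and on that of $Z$ if $\dim Z\ge2$.
4. The groups $V\rtimes L$, where $L\subset GL(V)$ is one of:
   - (a) $SL_2(\mathbb R)\cdot K_0$ on $\mathbb R^2\otimes\mathbb R^m$, where $m\ge1$ and $K_0\subset SO(m)$ is closed, connected, and transitive on lines and on 2-planes;
   - (b) $SL_2(\mathbb R)$ on binary cubic forms;
   - (c) $Sp(1,1)\cdot Sp(1)$ on $\mathbb H^2$;
   - (d) $\mathrm{Spin}_0(8,1)$ on its spin module $\mathbb R^{16}$.

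**Theorem.** *Let $G$ be a connected Lie group, $C$ its largest compact normal subgroup, and $r$ the dimension of the space of continuous homomorphisms $G\to\mathbb R$. Then*

$$\operatorname{sr}C^*(G)=\begin{cases}1&\text{if }G/C\in\mathcal L,\\ \max\{2,\lfloor r/2\rfloor+1\}&\text{otherwise,}\end{cases}$$

$$\operatorname{RR}C^*(G)=\begin{cases}0&\text{if }G\text{ is compact},\\ \max\{1,r\}&\text{otherwise.}\end{cases}$$

*If $G$ is amenable, $C_r^*(G)=C^*(G)$. If $G$ is not amenable, then $\operatorname{RR}C_r^*(G)=1$, and $\operatorname{sr}C_r^*(G)$ is $1$ if $G/C\in\mathcal L$ and $2$ otherwise.*

What is new is the pair of formulas for arbitrary connected groups, together with the classification of stable rank one. For example, the C\*-algebra of $\mathrm{Sym}^d(\mathbb R^2)\rtimes SL_2(\mathbb R)$ has stable rank one exactly when $d=1$ or $3$. We do not treat disconnected Lie groups, which include all countable discrete groups.

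### Method

The upper bound adapts the strategy of Ara and Pardo for Leavitt path algebras [AP]. They split off an ideal of stable rank at most two. They then normalize columns modulo that ideal by elementary matrices, to show that the rank does not jump in the extension.

We split off ideals whose generators can be moved to infinity, and we normalize columns by scalar matrices. Our condition on the ideal is a relative form of the Hjelmborg–Rørdam stability criterion [HR], and the self-adjoint perturbation resembles the one in [Br, Theorem 3.12]. The ideals come from a norm version of Mautner's lemma, so this step needs no description of the unitary dual.

## 2. Standard facts

Write $\mathbb K$ for the compact operators and $\sim$ for Morita equivalence.

**(F1)** (See [Ri] and [Br, §1 and Theorem 3.9].) Neither rank increases on passing to ideals or quotients. Stable rank one is preserved by $\sim$ and by $c_0$-sums. If $\operatorname{sr}B=1$, then $K_1(B)\to K_1(B/I)$ is onto. If $\operatorname{sr}I=\operatorname{sr}B/I=1$ and $K_0(I)=0$, then $\operatorname{sr}B=1$. For compact $K$, the algebra $C^*(\mathbb R^r\times K)$ has stable rank $\lfloor r/2\rfloor+1$ and real rank $r$.

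**(F2)** A separable liminal algebra has stable rank one if and only if every locally closed compact Hausdorff subset of its spectrum has dimension at most one [Br, Theorem 3.10]. This holds if the spectrum is a countable union of locally closed sets, each carrying a continuous real function with countable fibres. Here we use Hurewicz's theorem on dimension-lowering maps and the countable sum theorem.

**(F3)** ([G1, G2, QS].) For a closed subgroup $P\subset L$ we have $C_0(L\times_PY)\rtimes L\sim C_0(Y)\rtimes P$, for full and for reduced crossed products.

For a proper action on $X$, the two crossed products agree and contain an ideal Morita equivalent to $C_0(X/L)$. So if a proper smooth action has a crossed product of stable rank one, its principal orbits have codimension at most one.

**(F4)** ([G2].) If $Q\subset G$ is closed and cocompact, there is a homomorphism $\iota:C^*(G)\to C^*(Q)\otimes\mathbb K(L^2(G/Q))$ with $(\sigma\otimes\mathrm{id})\iota\cong\operatorname{Ind}_Q^G\sigma$. Representations induced from amenable subgroups factor through $C_r^*(G)$.

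**(F5)** (Mackey theory, [G1].) Let $W$ be a closed normal vector subgroup of $G$. Let $\Omega\subset W^*$ be a locally closed invariant set of the form $G\times_H\Omega_0$. Then induction gives a Morita equivalence between the subquotient of $C^*(H)$ over $\Omega_0$ and that of $C^*(G)$ over $\Omega$.

If $N$ is a closed normal liminal subgroup and $\sigma\in\widehat N$ is fixed by $G$, the quotient of $C^*(G)$ over $\sigma$ is Morita equivalent to a twisted group algebra of $G/N$. The latter is a quotient of the C\*-algebra of a central extension of $G/N$ by the circle $\mathbb T$.

**(F6)** (Kirillov, and I. Brown [IB].) A simply connected nilpotent Lie group is liminal, and its dual is homeomorphic to its space of coadjoint orbits.

## 3. The upper bounds

Call $b\in B$ *displaceable* if there are unitaries $u_k\in M(B)$ with $\|eu_kb\|\to0$ for every $e\in B$. If $b$ is displaceable, so is $by$ for $y\in M(B)$, and so is the image of $b$ in any quotient.

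**Proposition 1.** *If a closed ideal $I\subset B$ is generated by displaceable elements of $B$, then*
$$\operatorname{sr}B\le\max\{2,\operatorname{sr}B/I\},\qquad \operatorname{RR}B\le\max\{1,\operatorname{RR}B/I\}.$$

*Proof.* Let $\widetilde B$ be $B$ with a unit adjoined. Let $n\ge2$, and let $a\in\widetilde B^n$ be unimodular modulo $I$. It suffices to approximate $a$ by unimodular tuples that are self-adjoint if $a$ is.

Multiply the column $a$ by a scalar unitary matrix, real orthogonal in the self-adjoint case. Since $n\ge2$, we can arrange that $a_n\in B$.

The ideal $I$ is the closed left ideal generated by its displaceable elements. Hence there are displaceable $b_1,\dots,b_m$ and $\delta>0$ with
$$a^*a+h\ge\delta^2,\qquad h=\sum b_j^*b_j .$$
Put $\beta=\sum\|b_j\|$, and fix any $t>0$ with $2t\beta\le\delta/2$.

Choose successively $x_j=u_jb_j$, with $u_j$ a unitary multiplier, so that $a_n^*x_j$, all $b_ix_j$, and all $x_i^*x_j$ with $i<j$ are as small as we please. Then $x=\sum x_j$ has norm at most $\beta$, and
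$$x^*x-h,\qquad a_n^*x,\qquad x^2$$
are as small as we please.

Obtain $a'$ from $a$ by replacing $a_n$ with $a_n+t(x+x^*)$. Then $\|a'-a\|\le2t\beta$, so
$$a'^*a'+h\ge\delta^2/4 .$$
Put $c=a_n+tx^*$. Then $c^*x=a_n^*x+tx^2$ is small, so for a suitable choice of $x$,
$$a'^*a'\ge(c+tx)^*(c+tx)\ge t^2x^*x-2t\|c^*x\|\ge t^2(h-\delta^2/8).$$
Together these give $(1+t^{-2})a'^*a'\ge\delta^2/8$. So $a'$ is unimodular, and $t$ was arbitrarily small. ∎

**Lemma 2.** *Suppose $x_k\to1$ and $z_k=g_k^{-1}x_kg_k\to z$ in $G$. Then $(z-1)y$ is displaceable for every $y\in C^*(G)$.*

*Proof.* The map $G\to M(C^*(G))$ is strictly continuous. Hence, in norm,
$$eg_k(z-1)y=eg_k(z-z_k)y+e(x_k-1)g_ky\to0. \qquad ∎$$

**Proposition 3.** *Let $G$ and $r$ be as in the Theorem, and let $B$ be a quotient of $C^*(G)$. Then $G$ has a quotient $\mathbb R^r\times K$ with $K$ compact, and there is a common quotient $B'$ of $B$ and $C^*(\mathbb R^r\times K)$ such that*
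$$\operatorname{sr}B\le\max\{2,\operatorname{sr}B'\},\qquad \operatorname{RR}B\le\max\{1,\operatorname{RR}B'\}.$$

*Proof.* We induct on $\dim G$. If $\operatorname{Ad}G$ is bounded, then $\mathfrak g$ has an invariant inner product. In that case $G\cong\mathbb R^r\times K$, and we take $B'=B$.

Otherwise there are $g_k\in G$ and $X_k\to0$ in $\mathfrak g$ with $\operatorname{Ad}(g_k^{-1})X_k\to Y\ne0$. Lemma 2 applies to $z=\exp tY$ for every $t$. Let $N$ be the closed normal subgroup generated by these elements. It has positive dimension. Every continuous homomorphism $G\to\mathbb R$ kills $N$, so $G/N$ has the same $r$.

The kernel of $C^*(G)\to C^*(G/N)$ is generated by the displaceable elements $(\exp tY-1)y$. Apply Proposition 1 to its image $I$ in $B$, and apply the induction hypothesis to $B/I$. ∎

By (F1), it follows that
$$\lfloor r/2\rfloor+1\le\operatorname{sr}C^*(G)\le\max\{2,\lfloor r/2\rfloor+1\},\qquad r\le\operatorname{RR}C^*(G)\le\max\{1,r\}.$$
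If $G$ is nonamenable, $C_r^*(G)$ has no nonzero finite-dimensional representation. For $B=C_r^*(G)$ we then get $B'=0$, so $\operatorname{sr}B\le2$ and $\operatorname{RR}B\le1$.

For compact $G$ the real rank is zero. A noncompact $G$ has a closed cocompact solvable subgroup $Q$ mapping onto $\mathbb R$. To see this, let $R$ be the radical.

- If $G/R$ is noncompact, take the preimage of the solvable Iwasawa factor of its adjoint group.
- Otherwise take the last cocompact term of the closed derived series of $R$.

By (F4), there is a nonzero homomorphism $C_r^*(G)\to C_0(\mathbb R,\mathbb K)$. The target has no nonzero projections, whereas an algebra of real rank zero is the closed span of its projections [BP]. So both group algebras have positive real rank.

This proves all the real rank assertions. It remains to prove
$$\operatorname{sr}C_r^*(G)=1\ \Longrightarrow\ G/C\in\mathcal L\ \Longrightarrow\ \operatorname{sr}C^*(G)=1. \tag{$*$}$$

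## 4. Two obstructions to stable rank one

Call $G$ *thin* if $\operatorname{sr}C_r^*(G)=1$. Thinness passes to quotients by closed amenable normal subgroups.

**Lemma 4.** *Let $J$ be a compact interval and $B\subset C(J\times[0,1],\mathbb K)$ a C\*-subalgebra. Suppose $B$ is stable under multiplication by an injective continuous function of $s\in J$. If $\|b(s_0,0)\|\ne\|b(s_0,1)\|$ for some $b\in B$ and some interior point $s_0$, then $\operatorname{sr}B>1$.*

*Proof.* By Stone–Weierstrass, $B$ is a $C(J)$-module. Assume the first norm is the larger. Apply functional calculus to $b^*b$ across a gap in its spectrum at $(s_0,0)$. Then restrict to a small interval about $s_0$, rescaled to $[-1,1]$, and put $D=[-1,1]\times[0,1]$.

We obtain $0\le a\le1$ in a quotient of $B$ such that $a(s,1)=0$ and $a(s,0)=p_s$ is a projection of finite rank $k>0$. Put
$$\varphi(s,\lambda)=1-2\lambda+is\lambda,\qquad y=\varphi(s,a).$$
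If $(s,t)\in\partial D$ and $\lambda$ is in the spectrum of $a(s,t)$, then $(s,\lambda)\in\partial D$. On $\partial D$ the function $\varphi$ has no zero, has winding number $\pm1$, and equals $1$ where $\lambda=0$. In particular $y|_{\partial D}$ is invertible.

Deform $\varphi|_{\partial D}$, fixing the side $\lambda=0$, until it equals $1$ off the side $\lambda=1$. This deforms $y|_{\partial D}$ through invertibles to the loop $1-p_s+e^{\pm i\pi(s+1)}p_s$. The Fredholm determinant of this loop winds $\pm k$ times. So $y|_{\partial D}$ has nonzero class in $K_1$.

An invertible element defined on all of $D$ has zero class on $\partial D$. Hence $y$ is not a limit of invertibles. ∎

We apply Lemma 4 to images of group C\*-algebras under families of representations. The multiplication hypothesis holds whenever an element of the group, or of its enveloping algebra, acts as a scalar that is an injective continuous function of $s$.

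**Lemma 5.** *Let $G$ be connected and thin, and let $W\neq0$ be a closed normal vector subgroup. If $K$ is a maximal compact subgroup of $H=G/W$, then $\dim H/K$ is even.*

*Proof.* Write $C_r^*(G)$ as a reduced twisted crossed product of $C^*(W)=C_0(W^*)$ by $H$. The cocycle equals $1$ at $0\in W^*$. The stabilization trick [PR] gives an action of $H$ on $D=C_0(W^*)\otimes\mathbb K(L^2H)$ with $D\rtimes_rH\sim C_r^*(G)$. Evaluation $\mathrm{ev}_0:D\to\mathbb K(L^2H)$ is equivariant, where $H$ acts on the target through a regular representation. By (F1), $\mathrm{ev}_0\rtimes_rH$ is onto in $K_1$.

Put $\mathfrak p=\mathfrak h/\mathfrak k$. By Kasparov's Dirac–dual Dirac theorem [Kas, §5], the group $K_*^K(D'\otimes C_0(\mathfrak p))$ is a direct summand of $K_*(D'\rtimes_rH)$, naturally in the $H$-algebra $D'$. Therefore
$$(\mathrm{ev}_0)_*:K_1^K(D\otimes C_0(\mathfrak p))\to K^1_K(\mathfrak p)$$
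is onto. Nonequivariantly $\mathrm{ev}_0$ is null-homotopic, by moving the evaluation point to infinity. So the forgetful map $K_K^1(\mathfrak p)\to K^1(\mathfrak p)$ is zero.

Suppose $\dim\mathfrak p=2k+1$, and let $\Sigma$ be the spinor module, with Clifford multiplication $c$. The connected group $K$ acts through $SO(\mathfrak p)$, and $\Sigma\otimes\Sigma^*$ is an $SO(\mathfrak p)$-module. The equivariant self-adjoint symbol $v\mapsto c(v)\otimes1$ represents $2^k$ times a generator of $K^1(\mathfrak p)=\mathbb Z$. This is a contradiction. ∎

## 5. Rank-one groups

A *rank-one group* is a connected Lie group $L$ whose quotient by a compact normal subgroup lies in class 2 of $\mathcal L$. Then $\mathfrak l=\mathfrak s\oplus\mathfrak k_0$, with $\mathfrak s$ simple of real rank one and $K_0=\exp\mathfrak k_0$ compact. Write
$$L=KAU=K\exp\mathfrak p,\qquad P=MAU$$
for Iwasawa and Cartan decompositions and a minimal parabolic subgroup. Both $K$ and $M$ are compact.

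**Proposition 6.** *If $L$ is a rank-one group, then $\operatorname{sr}C^*(L)=1$.*

*Proof.* The algebra is liminal by Harish-Chandra's admissibility theorem. The Casimir element $\Delta$ of $\mathfrak s$ defines a real function $c$ on $\widehat L$. It is continuous because $\pi(\Delta f)=c(\pi)\pi(f)$ for $f\in C_c^\infty(L)$.

We use the subquotient theorem in its algebraic form [Le], which needs no hypothesis on the centre. It says that each $\pi\in\widehat L$ is infinitesimally a subquotient of a principal series with parameters $(\sigma,\nu)$. Here $\sigma$ is an irreducible $\mathfrak m$-module occurring in a $K$-type, and $\nu\in\mathfrak a^*_{\mathbb C}\cong\mathbb C$.

With suitable normalization, $c(\pi)=\nu^2+c_\sigma$. There are countably many $\sigma$. Each principal series has only finitely many irreducible subquotients containing a given $K$-type. So $c$ has countable fibres, and (F2) applies. ∎

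Finite-dimensional real $L$-modules are completely reducible. They carry inner products for which $K$ is orthogonal and $\mathfrak p$ is symmetric.

Let $\alpha$ be the indivisible positive restricted root, and take $H\in\mathfrak a$ with $\alpha(H)=2$. *Weights* will mean eigenvalues of $H$. The element $H$ belongs to an $\mathfrak{sl}_2$-triple, and $\operatorname{ad}H$ has even eigenvalues. So the weights of an irreducible module form a string of integers $d,d-2,\dots,-d$. In particular, a module without weight $0$ has only odd weights.

Let $E\ne0$ have only odd weights. Then $2\alpha$ is not a root, since its coroot $H/2$ would have integral eigenvalues. Hence $\mathfrak s=\mathfrak{so}(n,1)$ and $\mathfrak u=\mathbb R^{n-1}$ is abelian. Let $E_+$ be the sum of the positive weight spaces. Let $F\subset E_+$ be the space of $U$-fixed vectors, with unit sphere $S(F)$. Put
$$Y=KF\setminus\{0\},\qquad X=E\setminus KE_+ .$$

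**Lemma 7.**

*(a) The set $Y$ is $L$-invariant and closed in $E\setminus\{0\}$. Its full and reduced crossed products by $L$ are Morita equivalent to $C_0(S(F)\times\mathfrak u^*)\rtimes M$.*

*(b) The set $X$ is open and invariant, and $L$ acts properly on it. It is dense if $\dim E>2(n-1)$. Each open orbit of $L\times\mathbb R_{>0}$ in $X$, where $\mathbb R_{>0}$ acts by scalars, is isomorphic to $L/L_x\times(0,\infty)$ with $L_x$ compact.*

*Proof.* (a) The space $F$ is $P$-invariant, and the nontrivial Weyl element $w$ sends it into negative weights. The Bruhat decomposition $L=P\sqcup PwP$ gives $gF\cap F=0$ for $g\notin P$. So $L\times_P(F\setminus0)\to E\setminus0$ is injective. It is proper because $L/P$ is compact, and its image is $Y$.

All weights of $F$ are positive, so $F\setminus0=P\times_{MU}S(F)$, with $U$ acting trivially on $S(F)$. Now apply (F3).

(b) The set $KE_+=LE_+$ is closed, of dimension at most $n-1+\frac12\dim E$. It also equals $KE_-$, where $E_-=wE_+$. So for $x$ in a compact subset of $X$ and $k\in K$, the $E_+$-component of $kx$ is bounded away from zero. Thus $|k'\exp(tH)kx|\ge ce^t$ for $t\ge0$ and $k'\in K$, with $c>0$. Properness follows from $L=K\exp(\mathbb R_{\ge0}H)K$.

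Properness rules out $gx=cx$ with $0<c<1$, because $g^jx$ would tend to $0$, contrary to the estimate above. This gives the last assertion. ∎

## 6. Thin groups are in the list

We prove the first implication of $(*)$. We may assume that $G$ is thin and $C=1$.

Let $R$ be the radical and $N=\overline{[G,R]}$. This is a connected nilpotent group. Its maximal compact subgroup is normal in $G$, hence trivial, so $N$ is simply connected. Write $\mathfrak n^j$ and $N^j$ for the lower central series, with $\mathfrak n^1=\mathfrak n$. The group $L=G/N$ is thin and has reductive Lie algebra.

### 6.1. The reductive quotient

Let $Z(L)$ be the centre of $L$, and $AU$ the solvable Iwasawa factor of its semisimple part.

Suppose $\dim A\ge2$. Choose a path $\nu_t$ of unit vectors in $\mathfrak a^*$ whose endpoints are not conjugate under the Weyl group. Consider the spherical unitary principal series of $L/Z(L)$ with parameters $s\nu_t$, for $s\in[1,2]$. The Casimir element acts by $-s^2-|\rho|^2$. The infinitesimal characters at $t=0$ and $t=1$ differ, so the kernels differ. By (F4) and Lemma 4, this contradicts thinness.

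Suppose $\dim A=1$ and $Z(L)$ is noncompact. As $Z(L)$ is compactly generated, it has a nonzero continuous homomorphism $\theta$ to $\mathbb R$. Induce the characters $e^{is\theta}\otimes e^{i\nu}$ from the cocompact subgroup $Z(L)\times AU$. By (F4) and the Riemann–Lebesgue lemma, we get a homomorphism $C_r^*(L)\to C_0(J\times\mathbb R,\mathbb K)$ that is nonzero at every point. For short $J$, a central element acts by an injective function of $s$. Lemma 4, applied to a long interval of $\nu$, again gives a contradiction.

If $\dim A=0$, then $L$ is a product of a vector group and a compact group, and the vector group has dimension at most one by (F1).

So $L$ is compact, or $\mathbb R\times$compact, or a rank-one group. If $N=1$, then $C=1$ puts $G$ in class 1 or 2. Assume from now on that $N\ne1$. Lemma 5, applied to $G/N^2$, shows that $L$ modulo a maximal compact subgroup has even dimension. This excludes $\mathbb R\times$compact.

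### 6.2. The case of compact $L$

Here $G=N\rtimes K$ with $K$ compact and connected, and $K$ acts faithfully because $C=1$.

**Claim.** *Let $N'\rtimes K$ be thin, where $\mathfrak n'=\mathfrak n_1\oplus\dots\oplus\mathfrak n_k$ is a $K$-invariant grading. If $\xi\in\mathfrak n'^*$ is nonzero on $\mathfrak n_k$, then no nonzero $u\in\mathfrak n_1$ satisfies $\xi([u,\mathfrak n'])=0$.*

*Proof.* Given such a $u$, choose $\mu\in\mathfrak n_1^*$ with $\mu(u)=1$, and extend it by zero. Let $\mathcal O$ be the coadjoint orbit of $\xi$, with representation $\pi$.

The group $N'\times\mathbb R$ acts on $\mathfrak n'^*$ by the unipotent affine maps $\eta\mapsto\operatorname{Ad}^*(g)\eta+t\mu$. Its orbits are therefore closed and its stabilizers connected. If $\operatorname{ad}^*(T)\xi+t\mu=0$, evaluation at $u$ gives $t=0$. Hence $\mathcal O+\mathbb R\mu$ is closed and homeomorphic to $\mathcal O\times\mathbb R$. So the distance from $0$ to $\mathcal O+t\mu$ tends to infinity with $t$.

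By (F6), $\pi\otimes e^{it\mu}$ eventually leaves every quasi-compact subset of the dual. Thus $\|(\pi\otimes e^{it\mu})(f)\|\to0$ for every $f\in C^*(N')$.

Let $\delta_s$ be the dilations of the grading, and induce $(\pi\otimes e^{it\mu})\circ\delta_s$ to $N'\rtimes K$. By (F4), this family is compact-valued and norm continuous. The $K$-invariant Laplacian of $\mathfrak n_k$ acts by a nonzero multiple of $s^{2k}$. Lemma 4 gives a contradiction. ∎

*First layer.* Put $V=\mathfrak n/\mathfrak n^2$ and $Z=\mathfrak n^2/\mathfrak n^3$. If $\dim V=1$, then $G=\mathbb R$, so assume $\dim V\ge2$. By (F3) applied to $C_0(V^*)\rtimes K$, the group $K$ is transitive on the sphere of $V$.

*Second layer.* The algebra $\mathfrak n/\mathfrak n^3=V\oplus Z$ has a $K$-invariant grading. By the Claim, $\omega_\lambda=\lambda([\cdot,\cdot])$ is nondegenerate on $V$ for each nonzero $\lambda\in Z^*$. For $v\neq0$, the map $\lambda\mapsto\omega_\lambda(v,\cdot)$ therefore embeds $Z^*$ in the annihilator of $v$. Hence
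$$\dim Z<\dim V. \tag{1}$$

Suppose $\dim Z\ge2$ and a path of unit vectors $\lambda_t$ joins two different $K$-orbits. A continuous choice of symplectic bases gives a continuous family of Schrödinger representations with central characters $s\lambda_t$. Induce them to $G/N^3$. The Laplacian of $Z$ acts by $-s^2$. The restrictions to $Z$ at $t=0$ and $t=1$ have disjoint supports, so the kernels differ. This contradicts Lemma 4. So $K$ is transitive on the sphere of $Z$.

*There is no third layer.* Suppose otherwise. We may assume $\mathfrak n^4=0$ and $W=\mathfrak n^3\ne0$. By Lemma 5, $\dim V+\dim Z$ is even. Since $V$ is symplectic, $\dim Z$ is even, so it is at least $2$.

The Pfaffian of $\omega_\lambda$ has no zero on the connected sphere of $Z^*$, so it has even degree. Hence $4$ divides $\dim V$.

By the Montgomery–Samelson–Borel classification [Be, 7.13], the compact connected linear groups transitive on spheres are
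$$\begin{gathered}SO(m),\ U(m),\ SU(m),\ Sp(m),\ Sp(m)U(1),\ Sp(m)Sp(1),\\ G_2\subset SO(7),\quad \mathrm{Spin}(7)\subset SO(8),\quad \mathrm{Spin}(9)\subset SO(16).\end{gathered}\tag{2}$$
In dimensions divisible by $4$, all of them contain $-1$.

Split $\mathfrak n=V\oplus Z\oplus W$ as a $K$-module. An element of $K$ acting by $-1$ on $V$ acts by $+1$ on $Z$ and by $-1$ on $W$. So $[V,V]\subset Z$, and the splitting is a grading.

Take a nonzero $\xi\in W^*$, extended by zero. By (1), some nonzero $u\in V$ has $\xi([u,Z])=0$. Also $\xi([u,V])=0$. This contradicts the Claim. So $G$ is in class 3.

### 6.3. The case of rank-one $L$: there is no weight zero

We show that $N$ is abelian with only odd weights. Suppose not. Then either $\mathfrak n/\mathfrak n^2$ has weight $0$, or it has only odd weights and $\mathfrak n^2/\mathfrak n^3\ne0$ has only even ones.

Pass to $G/N^2$ or $G/N^3$ accordingly, and lift $\mathfrak s$ to $\mathfrak g$ by Levi's theorem. Then $\mathfrak n=V\oplus W$ as an $\mathfrak s$-module, where:

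- $W$ is an ideal of $\mathfrak g$ that is central in $\mathfrak n$, contains $[\mathfrak n,\mathfrak n]$, and has $0$ as a weight;
- $V$ may be zero.

Take a nonzero $\xi\in W^*$ of weight $0$. Different weight spaces are orthogonal, so $\langle T\xi,\xi\rangle=0$ for $T\in\mathfrak p$. We now use the Kempf–Ness convexity argument. The function $t\mapsto|\exp(tT)\xi|^2$ is convex with a critical point at $0$, and it is strictly convex unless $T\xi=0$. Consequently $|g\xi|\ge|\xi|$ for all $g\in L$, and $L_\xi=K_\xi\exp\mathfrak p_\xi$.

So $L_\xi$ is reductive and contains $A$, and $AU_\xi$ is cocompact in it, where $\mathfrak u_\xi=\mathfrak u\cap\mathfrak l_\xi$. Also, $g\xi=c\xi$ with $c>0$ forces $c=1$. The orbit $\Omega=L\cdot\mathbb R_{>0}\xi$ is semialgebraic, hence locally closed. Therefore $\Omega\cong G/G_\xi\times(0,\infty)$.

The group $Q=N\rtimes AU_\xi$ is solvable and cocompact in $G_\xi$. Let $\overline V$ be $V$ modulo the radical of $\xi([\cdot,\cdot])$. The map $(v,w)\mapsto(\bar v,\xi(w))$ sends $N$ onto the Heisenberg group of $\overline V$, which is $\mathbb R$ if $\overline V=0$.

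The group $AU_\xi$ is simply connected and acts symplectically on $\overline V$, so its action lifts to the metaplectic group. Compose the Schrödinger–Weil representation with Heisenberg dilations, which commute with this action. We get representations $\pi_s$ of $Q$, for $s$ in a short interval $J\subset(0,\infty)$, in which $W$ acts by $e^{is\xi}$.

Twist by the characters $e^{i\nu}$ of the quotient $A$ of $Q$. For $f\in C_c(Q)$,
$$(\pi_s\otimes e^{i\nu})(f)=\int_Ae^{i\nu(\log a)}T_s(a)\,da .$$
Here $T_s(a)$ is compactly supported in $a$. Because $N$ is liminal, it is compact-valued and norm continuous in $(s,a)$.

The Riemann–Lebesgue lemma and (F4) give a homomorphism $C^*(G_\xi)\to C_0(J\times\mathbb R,\mathbb K)$. It is nonzero at each point, and $W$ acts by $e^{is\xi}$. By Lemma 4, its image has stable rank greater than one.

By (F5), this image is Morita equivalent to a subquotient of $C^*(G)$. That subquotient is faithfully represented by representations induced from the amenable group $Q$, so it is a subquotient of $C_r^*(G)$. This contradicts thinness.

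### 6.4. The case of rank-one $L$: the remaining modules

Now $N=V$ is abelian with odd weights, so $\mathfrak s=\mathfrak{so}(n,1)$. By §6.1, $n$ is even.

Odd weights mean that $V$ is spinorial. That is, the central element $z\in L$ obtained by exponentiating a full plane rotation in $\mathfrak{so}(n)$ acts as $-1$. If $\tilde z\in G$ lifts $z$, then $V$ acts simply transitively on $V\tilde z$ by conjugation. So the centralizer of $\tilde z$ is a complement to $V$, and $G=V\rtimes L$. The kernel of $L$ on $V$ is compact and normal in $G$, hence trivial.

Apply Lemma 7 and (F3) to $E=V^*$. Since $S(F)\times\mathfrak u^*$ contains $S(F)\times S(\mathfrak u^*)\times(0,\infty)$, we obtain:

- **(I)** The $M$-orbits in $S(F)\times S(\mathfrak u^*)$ are unions of connected components.
- **(II)** If $\dim E>2(n-1)$, generic $L$-orbits in $E$ have codimension at most one.

By (I), $E$ is irreducible, since a decomposition of $E$ would decompose the $M$-module $F$. Let $d$ be its highest weight.

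**Case $n=2$.** Then $E=\mathrm{Sym}^d(\mathbb R^2)\otimes\mathbb R^m$ with $K_0\subset SO(m)$. By (I), $K_0$ is transitive on lines.

View $E$ as the space of $(d+1)\times m$ matrices. The $K_0$-invariant map $x\mapsto xx^T$ has generic differential rank at least $d+1$, and at least $2d+1$ if $m\ge2$. If $d\ge3$, then (II) bounds this rank by $1+\dim\mathfrak s=4$. So $d=3$ and $m=1$, which is 4(b).

If $d=1$ and $m\ge2$, then $X$ consists of the matrices of rank two. The quotient $X/SL_2(\mathbb R)$ is the product of $(0,\infty)$ with the Grassmannian of oriented 2-planes. By (II), $K_0$ is transitive on 2-planes. This, and the case $d=m=1$, give 4(a).

**Case $n\ge4$.** The algebra $\mathfrak m=\mathfrak{so}(n-1)\oplus\mathfrak k_0$ acts faithfully on $F$, and its first summand acts spinorially. By (I), already the subgroup with Lie algebra $\mathfrak{so}(n-2)\oplus\mathfrak k_0$ is transitive on $S(F)$.

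In list (2), a normal subgroup $\mathrm{Spin}(n-1)$ with $n-1$ odd occurs only in the following ways.

- $n=4$, with $F=\mathbb H^m$ and $K_0=Sp(m)$, or with $F=\mathbb H$ and $K_0$ abelian. In the second case the subgroup above is abelian, so it is not transitive on $S^3$.
- $n=6$, with $F=\mathbb H^2$ and $K_0\subset Sp(1)$. Here $\mathrm{Spin}(4)K_0$ preserves a splitting $\mathbb H\oplus\mathbb H$, so it is not transitive.
- $n=8$, with $F=\mathbb R^8$ and $K_0=1$.
- $n=10$, with $F=\mathbb R^{16}$ and $K_0=1$. Here $\mathrm{Spin}(8)$ acts reducibly, so it is not transitive.

Two possibilities remain.

If $n=8$, then $E_{\mathbb C}$ has highest weight $(\frac d2,\frac12,\frac12,\frac12)$. By Weyl's dimension formula, its dimension is $16$ for $d=1$ and at least $128$ for $d\ge3$. Since $\dim L=36$, condition (II) forces $d=1$. This is 4(d).

If $n=4$, then $E_{\mathbb C}=R_d\otimes\mathbb C^{2m}$, where $R_d$ has highest weight $(\frac d2,\frac12)$. Its dimension $2k$ is $4$ for $d=1$ and at least $16$ for $d\ge3$. Thus $E$ is the space of $k\times m$ quaternionic matrices.

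The $Sp(m)$-invariant map $x\mapsto xx^*$ has generic differential rank at least $4k-3$. By (II), $4k-3\le1+\dim\mathfrak s=11$, so $d=1$. If $m\ge2$, the image contains all positive definite $2\times2$ matrices. On these, the determinant and the trace against the form of signature $(1,1)$ are independent $Sp(1,1)$-invariants, contrary to (II). So $m=1$, which is 4(c).

All these modules are self-dual, so $G\in\mathcal L$. ∎

## 7. Groups in the list have stable rank one

We prove the second implication of $(*)$. The connected group $G$ fixes every point of the discrete space $\widehat C$. So $C^*(G)$ is the $c_0$-sum of its quotients over these points. By (F5), it suffices to treat a central extension $G$ of a member of $\mathcal L$ by $\mathbb T$.

In class 1, $G$ is $\mathbb T$ or $\mathbb T\times\mathbb R$, and (F1) applies. Class 2 is covered by Proposition 6.

### 7.1. Class 3

The preimage $N_1$ of $N$ is nilpotent and cocompact. Since $G$ is amenable, the map in (F4) embeds $C^*(G)$ in a liminal algebra. So $C^*(G)$ is liminal.

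Split $\mathfrak n_1=V\oplus Z\oplus\mathfrak t$ as a $K$-module. The bracket $V\times Z\to\mathfrak t$ is $K$-invariant. It vanishes because $V$ is irreducible and (1) holds. As $V$ and $\mathfrak t$ generate $\mathfrak n_1$, the subspace $Z\oplus\mathfrak t$ is central. Let $\omega$ be the $\mathfrak t$-component of the bracket on $V$. It is $K$-invariant.

Fix a character $j\in\mathbb Z$ of $\mathbb T$. For $\lambda\in Z^*$, let $V_\lambda$ be the radical of $\omega_\lambda+j\omega$. By (F6), the corresponding part of $\widehat{N_1}$ consists of the pairs $(\lambda,\mu)$ with $\mu\in V_\lambda^*$.

For $\lambda\ne0$, the polynomial $s\mapsto\det(s\omega_\lambda+j\omega)$ is nonzero. So the set $\Lambda=\{\lambda:V_\lambda\ne0\}$ is a finite union of $K$-orbits.

For $\lambda\in\Lambda$, the stabilizer $K_\lambda$ is transitive on the unit sphere of $V_\lambda$. Indeed, let $v,v'$ be unit vectors there, and choose $k\in K$ with $kv=v'$. Then $v'\in V_\lambda\cap V_{k\lambda}$, so $\omega_{k\lambda-\lambda}(v',\cdot)=0$. Nondegeneracy gives $k\lambda=\lambda$.

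Thus $\widehat{N_1}$ is a countable union of locally closed invariant sets, each with a continuous invariant function whose fibres are finite unions of $K$-orbits. For each $j$, use $|\lambda|$ off $\Lambda$, and $|\mu|$ over each orbit in $\Lambda$.

By Mackey theory, only countably many points of $\widehat G$ lie over each $K$-orbit, because they correspond to irreducible projective representations of a compact stabilizer. So (F2) gives $\operatorname{sr}C^*(G)=1$.

### 7.2. Class 4

Let $L_1$ be the preimage of $L$. It is a rank-one group. The preimage of $V$ has Lie algebra $V\oplus\mathfrak t$ as an $L$-module. Its bracket is an invariant form on the irreducible module $V$, so it is zero or nondegenerate.

If the form is zero, then $G=V\rtimes L_1$.

If it is nondegenerate, decompose $C^*(G)$ over the characters $j$ of $\mathbb T$. For $j\ne0$, the Stone–von Neumann theorem and (F5) make the summand Morita equivalent to a twisted group algebra of $L$. This has stable rank one by Proposition 6. The summand for $j=0$ is a quotient of $C^*(V\rtimes L_1)$.

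So it suffices to treat $C_0(E)\rtimes L_1$, where $E=V^*$. We use the notation of §5 for $L_1$, and write $B(T)=C_0(T)\rtimes L_1$ for locally closed invariant $T\subset E$.

Call an algebra *good* if it has stable rank one and $K_0=0$. By (F1), an extension of good algebras is good. The algebra $C_0(0,\infty)\otimes C^*(K')$ is good for every compact group $K'$. Since $B(\{0\})=C^*(L_1)$ has stable rank one, it suffices by (F1) to show that $B(E\setminus0)$ is good.

**The algebra $B(Y)$ is good.** In all four cases $M$ is transitive on $S(F)$. By Lemma 7, $B(Y)\sim C_0(\mathfrak u^*)\rtimes M_v$ for $v\in S(F)$. In (a) and (b), $M_v$ acts trivially on $\mathfrak u^*=\mathbb R$, so this algebra is good.

In (c) and (d), $M_v$ acts through $SO(3)$ on $\mathbb R^3$ and through $G_2$ on $\mathbb R^7$ respectively. Both actions are transitive on the unit sphere. Let $M'$ be the stabilizer of a unit vector. The ideal over $\mathfrak u^*\setminus0$ is Morita equivalent to $C_0(0,\infty)\otimes C^*(M')$, and the quotient is $C^*(M_v)$.

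So the stable rank is one. By the six-term sequence, $K_0$ is the kernel of the restriction map $R(M_v)\to R(M')$ of representation rings. Every rotation of an odd-dimensional space fixes a unit vector, so every element of $M_v$ is conjugate into $M'$. Restriction of characters is therefore injective, and $K_0=0$.

**The algebra $B(X)$ is good.** By Lemma 7(b) and (F3), it suffices to check that all orbits of $L_1\times\mathbb R_{>0}$ in $X$ are open.

- In (a), $X$ is empty or consists of the matrices of rank two. Openness follows from transitivity on 2-planes.
- In (b), $X$ consists of the cubics with nonzero discriminant. These have finite stabilizers in the four-dimensional group $GL_2^+(\mathbb R)$.
- In (c) and (d), $E$ is the sum of two half-spin modules of $K$, and $K$ is transitive on the product of their unit spheres. In (d) this is the familiar transitivity of $\mathrm{Spin}(8)$ on $S^7\times S^7$. Identify the two summands isometrically so that $H(u,v)=(v,u)$. Then $X=\{|u|\ne|v|\}$ and
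$$\exp(tH)(u,0)=(u\cosh t,\,u\sinh t).$$
So each of the sets $\{|u|>|v|\}$ and $\{|u|<|v|\}$ is one orbit.

In cases (a), (c) and (d) we have $F=E_+$. Hence $E\setminus0=X\sqcup Y$, and these cases are complete.

**The extra orbit in case (b).** Here $E\setminus0=X\sqcup O\sqcup Y$, where $O$ is the orbit of $x^2y$ and $Y$ is the set of nonzero cubes. It remains to show that $B(X')$ is good for the open set $X'=X\cup O$.

Let $T\subset X'$ be the relatively closed set of cubics with discriminant at most $0$. It contains $O$. Each cubic in $T$ has exactly one simple real linear factor, up to scalars, and this factor varies continuously. Move that factor to $y$, scale the coefficient of $x^2y$ to $1$, and complete the square. This uses a unique element of $SL_2(\mathbb R)$. Thus
$$SL_2(\mathbb R)\times[0,\infty)\to T,\qquad(g,s)\mapsto g\cdot(x^2y+sy^3)$$
is a homeomorphism.

It follows that $B(O)\sim C^*(\mathbb T)$ and that $B(T)=C_0[0,\infty)\otimes B(O)$ is contractible. Since $B(X)$ is good, $\operatorname{sr}B(X')=1$ and the map $K_0(B(X'))\to K_0(B(O))$ is injective. This map factors through $K_0(B(T))=0$. So $B(X')$ is good.

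This proves $(*)$ and completes the proof of the Theorem. ∎

## References

- [AK1] R. Archbold, E. Kaniuth, On the stable rank and real rank of group C\*-algebras of nilpotent locally compact groups, *Math. Scand.* 97 (2005).
- [AK2] R. Archbold, E. Kaniuth, On the real rank of C\*-algebras of nilpotent locally compact groups, *Math. Scand.* 110 (2012).
- [AP] P. Ara, E. Pardo, Stable rank of Leavitt path algebras, *Proc. Amer. Math. Soc.* 136 (2008).
- [BB] I. Beltiţă, D. Beltiţă, On C\*-algebras of exponential solvable Lie groups and their real ranks, arXiv:1511.05533.
- [Be] A. Besse, *Einstein Manifolds*, Springer, 1987.
- [BP] L. G. Brown, G. K. Pedersen, C\*-algebras of real rank zero, *J. Funct. Anal.* 99 (1991).
- [Br] L. G. Brown, On higher real and stable ranks for CCR C\*-algebras, arXiv:0708.3072.
- [G1] P. Green, The local structure of twisted covariance algebras, *Acta Math.* 140 (1978).
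- [G2] P. Green, The structure of imprimitivity algebras, *J. Funct. Anal.* 36 (1980).
- [HR] J. Hjelmborg, M. Rørdam, On stability of C\*-algebras, *J. Funct. Anal.* 155 (1998).
- [IB] I. D. Brown, Dual topology of a nilpotent Lie group, *Ann. Sci. École Norm. Sup.* 6 (1973).
- [Kan] E. Kaniuth, Group C\*-algebras of real rank zero or one, *Proc. Amer. Math. Soc.* 119 (1993).
- [Kas] G. Kasparov, Equivariant KK-theory and the Novikov conjecture, *Invent. Math.* 91 (1988).
- [Le] J. Lepowsky, Algebraic results on representations of semisimple Lie groups, *Trans. Amer. Math. Soc.* 176 (1973).
- [PR] J. Packer, I. Raeburn, Twisted crossed products of C\*-algebras, *Math. Proc. Cambridge Philos. Soc.* 106 (1989).
- [QS] J. Quigg, J. Spielberg, Regularity and hyporegularity in C\*-dynamical systems, *Houston J. Math.* 18 (1992).
- [Ri] M. Rieffel, Dimension and stable rank in the K-theory of C\*-algebras, *Proc. London Math. Soc.* 46 (1983).
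- [S1] T. Sudo, Stable rank of the C\*-algebras of amenable Lie groups of type I, *Math. Scand.* 84 (1999).
- [S2] T. Sudo, Stable rank of the reduced C\*-algebras of non-amenable Lie groups of type I, *Proc. Amer. Math. Soc.* 125 (1997).
- [S3] T. Sudo, Structure of group C\*-algebras of Lie semi-direct products $\mathbb C^n\rtimes\mathbb R$, *J. Operator Theory* 46 (2001).
- [S4] T. Sudo, The structure of group C\*-algebras of the generalized Dixmier groups, *Publ. RIMS* 39 (2003).
- [Sh] A. J.-L. Sheu, A cancellation theorem for modules over the group C\*-algebras of certain nilpotent Lie groups, *Canad. J. Math.* 39 (1987).
- [ST1] T. Sudo, H. Takai, Stable rank of the C\*-algebras of nilpotent Lie groups, *Internat. J. Math.* 6 (1995).
- [ST2] T. Sudo, H. Takai, Stable rank of the C\*-algebras of solvable Lie groups of type I, *J. Operator Theory* 38 (1997).
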